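\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ov}{\overline}
\newcommand{\KN}{\mathrm{KN}}

\title[Principal minors of the type B Lax matrix]{Principal minors of the type B relativistic Toda Lax matrix and quantum $K$-theory of type C}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ikeda, Iwao, Kouno, Naito and Yamaguchi showed that the characteristic polynomial of a Lax matrix for the relativistic Toda lattice of type B gives the Kouno--Naito relations for the torus-equivariant quantum $K$-ring of the type C flag variety. We give a short proof by showing that the identity holds term by term. Each Kouno--Naito polynomial is a sum over subsets, and the summand attached to a subset is the corresponding principal minor of the Lax matrix. This minor is evaluated by one round of column subtractions.
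\end{abstract}

\maketitle

\section{Introduction}

The link between quantum $K$-theory of flag varieties and Toda systems goes back to Givental and Lee \cite{GL}. In type A, the relations of the quantum $K$-ring can be read off from the characteristic polynomial of a Lax matrix for Ruijsenaars' relativistic Toda lattice \cite{R}; see \cite{IIM,IINY,MNS}.

In type C, Kouno and Naito \cite{KN} presented the torus-equivariant quantum $K$-ring using explicit Laurent polynomials, defined as sums over subsets of a $2n$-element set. Ikeda, Iwao, Kouno, Naito and Yamaguchi \cite{IIKNY} then found a $2n\times 2n$ Lax matrix $L$ for a relativistic Toda lattice of type $\mathrm{B}_n$. Their main theorem \cite[Theorem~2.6]{IIKNY} identifies the coefficients of the characteristic polynomial of $L$ with these Laurent polynomials. Its proof rescales and factorizes a matrix pencil, interprets the entries through a weighted graph and the Lindstr\"om--Gessel--Viennot theorem, and expands the determinant as a signed sum over permutations. The resulting sum over families of paths matches that of \cite{KN} after terms are cancelled and regrouped.

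This note gives a more direct proof. The coefficients of a characteristic polynomial are already sums over subsets, namely sums of principal minors. We show that \emph{each principal minor of $L$ equals the Kouno--Naito summand for the same subset}. This is stronger than the original statement, and its proof needs no graph, no sum over permutations and no cancellation between families of paths.

The reason is that, on and below the diagonal, adjacent columns of $L$ are proportional. Product formulas for determinants with such a structure are classical: see Gantmacher and Krein \cite{GK} for single-pair (Green's) matrices, and Barrett \cite{B} for inverses of tridiagonal matrices. Lemma~\ref{lem:det} is a one-sided form of these formulas, and we claim no novelty for it. The structure itself reflects the Hessenberg shape of $L^{-1}$, which is used in \cite{IIKNY} to describe the phase space. Our contribution is to apply it to the principal minors of $L$. The proof in \cite{IIKNY} is the only earlier one known to us; we have not been able to examine the related recent preprints \cite{BHIKY,qT}.

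\subsection*{Organization}
Section~\ref{sec:main} recalls the definitions and proves the main result (Theorem~\ref{thm:main}). Section~\ref{sec:summary} recovers the path formula of \cite{IIKNY} and the type A formula. Appendix~\ref{sec:app} proves the symmetry $F_i=F_{2n-i}$, for which \cite{IIKNY} refers to \cite{KN}. It is needed only to see that the relations with $i>n$ are redundant.

\section{The Lax matrix and its principal minors}\label{sec:main}

\subsection{Preliminaries: a determinant formula}

For a square matrix $M$ and a set $I$ of indices, let $M_I$ be the submatrix with rows and columns in $I$.

\begin{lemma}\label{lem:det}
Let $M$ be a square matrix over a commutative ring, and suppose that there are elements $r_1,r_2,\dots$ such that $M_{xy}=r_yM_{x,y+1}$ whenever $y<x$. For $x<y$, put
\[
\varphi(x,y)=M_{xx}-r_xr_{x+1}\cdots r_{y-1}M_{xy}.
\]
Then, for every nonempty $I=\{x_1<\dots<x_i\}$,
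\[
\det M_I=\varphi(x_1,x_2)\,\varphi(x_2,x_3)\cdots\varphi(x_{i-1},x_i)\,M_{x_ix_i}.
\]
\end{lemma}

\begin{proof}
For $l=1,\dots,i-1$ in turn, subtract $r_{x_l}r_{x_l+1}\cdots r_{x_{l+1}-1}$ times column $x_{l+1}$ of $M_I$ from column $x_l$. By the hypothesis, this clears the entries of column $x_l$ in all rows $x\ge x_{l+1}$. The result is upper triangular, and its diagonal entries are the stated factors.
\end{proof}

\subsection{The Lax matrix and the Kouno--Naito polynomials}

Let $z_1,\dots,z_n$ be invertible indeterminates and $Q_1,\dots,Q_n$ further indeterminates, and put $Q_0=0$. Write $E_{ij}$ for the matrix units and $E$ for an identity matrix. Consider the $n\times n$ matrices
\begin{gather*}
X=\sum_{k=1}^n z_kE_{kk}+\sum_{k=1}^{n-1}E_{k,k+1},\qquad
Y=E+\sum_{k=1}^{n-1}Q_kz_kE_{k+1,k},\\
J=\sum_{k=1}^nE_{k,n+1-k},\qquad P=Q_nz_nE_{1n}.
\end{gather*}
The Lax matrix of \cite[(2.1)]{IIKNY}, where $X$ and $JYJ$ are called $N_{11}$ and $N_{22}$, is
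\begin{equation}\label{eq:L}
L=NBC^{-1},\quad
N=\begin{bmatrix}X&O\\O&JYJ\end{bmatrix},\quad
B=\begin{bmatrix}E&J\\O&E\end{bmatrix},\quad
C=\begin{bmatrix}Y&O\\P&JXJ\end{bmatrix}.
\end{equation}
Define $F_0,\dots,F_{2n}$ by
\[
\det(\lambda E-L)=\sum_{i=0}^{2n}(-1)^iF_i\lambda^{2n-i}.
\]
We index rows and columns by
\[
[1,\ov1]=\{1<\dots<n<\ov n<\dots<\ov1\},\qquad \ov k=2n+1-k.
\]
In particular $n+1=\ov n$ and $\ov k+1=\ov{k-1}$. Put $z_{\ov k}=z_k^{-1}$.

We recall the definitions of \cite[Section~3]{KN}. Let $I\subset[1,\ov1]$. Two elements of $I$ are \emph{consecutive in $I$} if no element of $I$ lies strictly between them. For $1\le k\le n$, set
\[
\zeta_I(k)=\begin{cases}
1-Q_k&\text{if $k\in I$ and $k+1\notin I$},\\
1&\text{otherwise}.
\end{cases}
\]
Set $\zeta_I(\ov1)=1$ and, for $2\le k\le n$,\footnote{In the arXiv text of \cite{KN}, the first condition is printed with $\ov{k+1}$ in place of $\ov{k-1}$. This is a misprint: the example following the definition there has $n=4$, $I=\{2,3,\ov3,\ov1\}$ and $\zeta_I(\ov4)=1+Q_3Q_4/(1-Q_3)$. The reading used here also agrees with \cite[(2.3)]{IIKNY}.}
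\[
\zeta_I(\ov k)=\begin{cases}
1+\dfrac{Q_{k-1}Q_k\cdots Q_n}{1-Q_{k-1}}&\text{if $k-1$ and $\ov{k-1}$ are consecutive in $I$},\\[2mm]
1-Q_{k-1}&\text{if $\ov k\in I$ and $\ov{k-1}\notin I$},\\
1&\text{otherwise}.
\end{cases}
\]
The Kouno--Naito polynomials are
\[
F_i^{\KN}=\sum_{|I|=i}\ \prod_{x\in[1,\ov1]}\zeta_I(x)\prod_{x\in I}z_x\qquad(0\le i\le 2n).
\]

Let $T$ be a maximal torus of $G=\mathrm{Sp}_{2n}(\mathbb C)$, with representation ring $R(T)=\mathbb Z[e^{\pm\epsilon_1},\dots,e^{\pm\epsilon_n}]$. Let $\mathcal E_i$ be the $i$-th elementary symmetric polynomial in the $2n$ elements $e^{\pm\epsilon_1},\dots,e^{\pm\epsilon_n}$. By \cite[Theorem~3.6]{KN}, the $T$-equivariant quantum $K$-ring of the flag variety of $G$ is isomorphic to
\[
R(T)[\![Q_1,\dots,Q_n]\!][z_1^{\pm1},\dots,z_n^{\pm1}]/\mathcal I^Q,
\qquad
\mathcal I^Q=\bigl(F_i^{\KN}-\mathcal E_i\ :\ 1\le i\le n\bigr).
\]
This isomorphism explains the meaning of the next theorem, but it is not used in the proof.

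\begin{thm}\label{thm:main}
For every $I\subset[1,\ov1]$,
\begin{equation}\label{eq:minor}
\det L_I=\prod_{x\in[1,\ov1]}\zeta_I(x)\prod_{x\in I}z_x.
\end{equation}
Consequently $F_i=F_i^{\KN}$ for all $0\le i\le 2n$, and the elements $F_i-\mathcal E_i$ with $1\le i\le n$ are exactly the Kouno--Naito generators of the defining ideal $\mathcal I^Q$.
\end{thm}

The elements $F_i-\mathcal E_i$ with $n<i<2n$ repeat these generators, and the one with $i=2n$ is zero. Indeed, $\mathcal E_i=\mathcal E_{2n-i}$, and Appendix~\ref{sec:app} shows that
\begin{equation}\label{eq:sym}
F_i=F_{2n-i}\qquad(0\le i\le 2n).
\end{equation}

\begin{example}
Let $n=2$. The principal minors of size two are
\begin{align*}
\det L_{\{1,2\}}&=(1-Q_2)z_1z_2,&
\det L_{\{2,\ov2\}}&=1-Q_1,\\
\det L_{\{1,\ov2\}}&=(1-Q_1)^2z_1z_2^{-1},&
\det L_{\{2,\ov1\}}&=(1-Q_2)z_1^{-1}z_2,\\
\det L_{\{1,\ov1\}}&=1-Q_1+Q_1Q_2,&
\det L_{\{\ov2,\ov1\}}&=z_1^{-1}z_2^{-1}.
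\end{align*}
Their sum is the polynomial $F_2$ of \cite[Example~2.5]{IIKNY}, obtained there from fourteen pairs of paths.
\end{example}

\subsection{Computation of the principal minors}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $F_i=\sum_{|I|=i}\det L_I$, it suffices to prove \eqref{eq:minor}. We may assume $I\ne\emptyset$.

\emph{The entries of $L$.} Let $v_x$ be the unit row vectors. The matrix $C$ is lower bidiagonal, with rows $c_1=v_1$, $c_{\ov n}=Q_nz_nv_n+z_nv_{\ov n}$ and
\[
c_{k+1}=Q_kz_kv_k+v_{k+1},\qquad c_{\ov k}=v_{\ov{k+1}}+z_kv_{\ov k}\qquad(k<n).
\]
The matrix $LC=NB$ is upper triangular. For $y<x$, the equation $(LC)_{xy}=0$ reads $L_{xy}=r_yL_{x,y+1}$ with $r_y=-C_{y+1,y}/C_{yy}$. So Lemma~\ref{lem:det} applies to $L$, with
\[
r_k=-Q_kz_k\quad(1\le k\le n),\qquad r_{\ov k}=-z_k^{-1}\quad(2\le k\le n).
\]
The last row of $NB$ is $v_{\ov1}$, and its rows $k$ (for $k<n$), $n$, and $\ov k$ (for $k>1$) are
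\begin{align*}
z_kv_k+v_{k+1}+v_{\ov{k+1}}+z_kv_{\ov k}&=(1-Q_k)z_kv_k+c_{k+1}+c_{\ov k},\\
z_nv_n+z_nv_{\ov n}&=(1-Q_n)z_nv_n+c_{\ov n},\\
v_{\ov k}+Q_{k-1}z_{k-1}v_{\ov{k-1}}&=(1-Q_{k-1})v_{\ov k}+Q_{k-1}c_{\ov{k-1}}.
\end{align*}
Multiply on the right by $C^{-1}$. This turns $c_y$ into $v_y$, and it turns $v_x$ into row $x$ of the lower triangular matrix $C^{-1}$, whose diagonal entry is $1/C_{xx}$. Hence
\[
L_{kk}=(1-Q_k)z_k,\qquad L_{\ov k\,\ov k}=(1-Q_{k-1})z_k^{-1}\qquad(1\le k\le n),
\]
and the only nonzero entries above the diagonal are
\[
L_{k,k+1}=1\ \ (k\le n),\qquad L_{\ov k,\ov{k-1}}=Q_{k-1}\ \ (k>1),\qquad L_{k,\ov k}=1\ \ (k<n).
\]

\emph{The factors of $\det L_I$.} As $r_jr_{\ov j}=Q_j$, the product of the $r_u$ over $k\le u<\ov k$ is $-Q_k\cdots Q_nz_k$. The factors in Lemma~\ref{lem:det} are therefore
\begin{equation}\label{eq:phi}
\varphi(x,y)=\begin{cases}
z_x&\text{if }y=x+1,\\
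(1-Q_k+Q_k\cdots Q_n)z_k&\text{if $(x,y)=(k,\ov k)$ with $k<n$},\\
L_{xx}&\text{otherwise}.
\end{cases}
\end{equation}
Thus $\det L_I$ has one factor for each $x\in I$. This factor is $z_x$ if $x+1\in I$ and $L_{xx}$ if not, and so equals $\zeta_I(x)z_x$, with one exception. If $x=k<n$ and $k,\ov k$ are consecutive in $I$, the factor is
\[
(1-Q_k+Q_k\cdots Q_n)z_k=\zeta_I(k)\,\zeta_I(\ov{k+1})\,z_k.
\]
In this case $\ov{k+1}\notin I$, and by definition no other $u\notin I$ has $\zeta_I(u)\neq1$. If the exception does not occur, then $\zeta_I(u)=1$ for all $u\notin I$. Multiplying the factors gives \eqref{eq:minor}.
\end{proof}

\section{Summary and discussions}\label{sec:summary}

The comparison between the type $\mathrm B_n$ Lax matrix and the type $\mathrm C_n$ relations holds one subset at a time. The exceptional first case in the definition of $\zeta_I(\ov k)$ is accounted for by the antidiagonal entries of $L$. Two known formulas follow from the same computation.

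First, the nonzero path weights of \cite{IIKNY} are
\begin{gather*}
w(x,x)=z_x,\qquad w(k,k+1)=-Q_kz_k,\qquad w(\ov k,\ov{k-1})=-Q_{k-1}z_k^{-1},\\
w(k,\ov{k+1})=-w(k,\ov k)=Q_k\cdots Q_nz_k\quad(k<n).
\end{gather*}
By \eqref{eq:phi}, we have $\varphi(x,y)=\sum_{x\le u<y}w(x,u)$, and also $L_{xx}=\sum_{u\ge x}w(x,u)$. Expanding the product in Lemma~\ref{lem:det} and summing over $I$ gives \cite[(2.2)]{IIKNY}:
\[
F_i=\sum_{x_1\le y_1<\dots<x_i\le y_i}\ \prod_{l=1}^i w(x_l,y_l).
\]

Second, at $Q_n=0$ the upper left block of $L$ is $XY^{-1}$. Up to conjugation by a diagonal matrix of signs, this is the type A Lax matrix of \cite{IIM}. Restricting \eqref{eq:minor} to $I\subset\{1,\dots,n\}$ gives the known expression
\[
\sum_{|I|=i}\ \prod_{k\in I}z_k\prod_{k\in I,\ k+1\notin I}(1-Q_k)
\]
for its conserved quantities.

\appendix

\section{Proof of Equation \eqref{eq:sym}}\label{sec:app}

The symmetry \eqref{eq:sym} is due to Kouno and Naito \cite[Proposition~5.7]{KN}; here we read it off from \eqref{eq:L}. Conjugation by $\mathrm{diag}(E,J)$ turns $\lambda C-NB$ into
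\[
\begin{bmatrix}\lambda Y-X&-X\\ \lambda JP&\lambda X-Y\end{bmatrix}.
\]
Add to the first block column the second one multiplied on the right by $X^{-1}(\lambda Y-X)$. The upper left block becomes zero, so
\[
\det(\lambda C-NB)=\det X\cdot\det\bigl(\lambda JP+(\lambda X-Y)X^{-1}(\lambda Y-X)\bigr).
\]
Since $\det C=\det X$, we obtain
\[
\lambda^{-n}\det(\lambda E-L)=\det\bigl((\lambda+\lambda^{-1})Y-X-YX^{-1}Y+JP\bigr).
\]
The right-hand side is invariant under $\lambda\mapsto\lambda^{-1}$, which proves \eqref{eq:sym}. \qed

\end{document}
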